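\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\title[Reductive groups in matrix multiplication time]
{Computing in reductive algebraic groups\\ in matrix multiplication time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elements of a split reductive group of rank $n$ are commonly stored in Bruhat
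form. We show that they can be multiplied and inverted with $n^{\omega+o(1)}$
field operations, where $\omega$ is the exponent of matrix multiplication.
This holds for every field and every isogeny type. We also prove that, over an
infinite field, no normal form gives a smaller exponent for multiplication.
\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}
The \emph{Bruhat form} of an element of a split reductive group consists of two
unipotent elements, a toral element, and an element of the Weyl group.
Cohen, Murray and Taylor \cite{CMT} showed how to compute with such forms in
polynomial time. Cohen, Haller and Murray \cite[Theorem~1.1]{CHM} then proved
that $O(n^3)$ field operations suffice for a product or an inverse in rank $n$,
which matches the schoolbook methods for matrices.

Let $\omega$ be the infimum of the numbers $\tau$ such that $d\times d$ matrices
over the field $\F$ can be multiplied with $O(d^\tau)$ operations.
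We show that $\omega$ is also the exponent of multiplication in reductive
groups. The upper bound is:

\begin{Thm}\label{T-main}
Let $\F$ be a field and let $\theta>\omega$.
Let $G$ be a split reductive group over $\F$ with rank $n$ and semisimple
rank $\ell$. Store elements of $G(\F)$ in Bruhat form, using any additive
ordering of the positive roots and a suitable basis for the torus.
Then equality can be tested with $O(n+\ell^2)$ field operations, and products
and inverses can be computed with $O(n+\ell^\theta)$ field operations.
\end{Thm}

\noindent The algorithms are deterministic and extract no roots.
The corresponding bound in \cite[Section~6]{CHM} is $O(n\ell^2)$.
OpenAI \cite{OAI} recently proved that $\omega\le9/4$ over the complex numbers,
and a proof for every field is given in \cite{DLSW}.
So $O(n^3)$ is replaced by $O(n^{9/4+\varepsilon})$ for every $\varepsilon>0$.
None of our proofs depends on the value of $\omega$.

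The theorem of \cite{CHM} leaves the choice of normal form open, and one might
hope to do better with another choice. Our second result rules this out:

\begin{Thm}\label{T-lower}
Let $\F$ be an infinite field and let $G$ be a split reductive group over $\F$
with a simple component of rank $k$. Let $\nu:G(\F)\to\F^m$ be any injective
map, for any $m$. Every algorithm that computes $\nu(gh)$ from $\nu(g)$ and
$\nu(h)$ with a bounded number of field operations uses at least
$\frac14\lfloor k/3\rfloor^{\omega}$ multiplications and divisions on some
input.
\end{Thm}

\noindent The map $\nu$ need not be rational, or even computable.
So, for a split simple group of rank $n$ over an infinite field, the least cost
of multiplication over all normal forms is $n^{\omega+o(1)}$.

The closest earlier work on the upper bound is the fast Bruhat decomposition of
a matrix, due to Malaschonok \cite{Mal} and to Dumas, Pernet and Sultan
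\cite{DPS}. We use it as a subroutine. It readily gives Theorem~\ref{T-main}
for $\GL_n$ with the roots ordered so that the coordinates are matrix entries.
Gaussian elimination for symplectic and orthogonal matrices is treated in
\cite{BMSS}. We know of no earlier subcubic bound for all split reductive
groups. One obstacle is that the spin groups have no faithful representation of
polynomial degree. Another is that, for a general additive ordering, the
coordinates are minors rather than entries.
As for lower bounds, the bilinear complexity of Lie algebras was studied by
de~Groote and Heintz \cite{dGH}, but we know of no earlier bound that applies
to arbitrary encodings of the group.

Section~\ref{S-bruhat} fixes notation and collects the matrix algorithms we
need. Section~\ref{S-diss} describes a recursive dissection of words.
We use it in Section~\ref{S-class} to pass between collected words and matrices
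in classical groups. Section~\ref{S-analysis} deals with tori and spin groups,
and completes the proof of Theorem~\ref{T-main}.
Theorem~\ref{T-lower} is proved in Section~\ref{S-lower}.
Our results are asymptotic, and we have not implemented the algorithms.

\section{Bruhat form and matrix factorisations}\label{S-bruhat}
A \emph{field operation} is an addition, subtraction, multiplication, division,
or equality test. As in \cite{CHM}, these are the only operations counted.
We fix $\theta>\omega$, so that $\theta>2$.
The exponent $\omega$ depends only on the characteristic of $\F$
\cite[Chapter~15]{BCS}. Our implied constants depend only on this
characteristic and on $\theta$.
Let $\E$ be a commutative unital $\F$-algebra.
Matrices of degree $d$ over $\E$ can be multiplied with $O(d^\theta)$ algebra
operations. By block recursion, unitriangular matrices can be inverted at the
same cost, without division.
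We write $[a,b]$ for the set of integers from $a$ to $b$.

Let $G$ be a split reductive group over $\F$; see \cite{Spr,Ste} for the
standard facts used below. Fix a split maximal torus $T$, with root system
$\Phi$, Weyl group $W$, and simple roots $\al_1,\dots,\al_\ell$.
Let $N=|\Phi^+|$, which is $O(\ell^2)$.
Let $x_\al$, for $\al\in\Phi$, be the root maps of the Steinberg presentation.
Let $U$ and $U^-$ be generated by the positive and the negative root subgroups.
Put $n_i=x_{\al_i}(1)x_{-\al_i}(-1)x_{\al_i}(1)$.
If $s_{i_1}\cdots s_{i_m}$ is a reduced expression for $w\in W$, put
$\dot w=n_{i_1}\cdots n_{i_m}$. This depends only on $w$, and
$\dot wx_\al(a)\dot w^{-1}=x_{w\al}(\pm a)$.

An ordering $\be_1,\dots,\be_N$ of $\Phi^+$ is \emph{additive} if a root that
is the sum of two positive roots always lies between them.
By a theorem of Papi \cite{Papi}, these are the orderings
\begin{equation}\label{E-papi}
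  \be_k=s_{i_1}\cdots s_{i_{k-1}}\al_{i_k},
\end{equation}
where $s_{i_1}\cdots s_{i_N}$ is a reduced expression for the longest element
of $W$. They include the orderings used for classical groups in
\cite[Section~5]{CHM}, up to interchanging commuting terms in type C.
We do not treat orderings by height.

Fix an additive ordering. Each $u\in U(\E)$ is a unique \emph{collected word}
$\prod_{k=1}^Nx_{\be_k}(a_k)$, which we store as $(a_1,\dots,a_N)$.
The subgroup $U_w=U\cap\dot w^{-1}U^-\dot w$ consists of the words with $a_k=0$
whenever $w\be_k$ is positive. Each $g\in G(\F)$ has a unique Bruhat form
$$
  g=ut\dot wu',\qquad u\in U(\F),\quad t\in T(\F),\quad w\in W,\quad
  u'\in U_w(\F).
$$
Given a basis $y_1,\dots,y_n$ of the cocharacter lattice $Y$ of $T$, we store
$t=\prod_jy_j(t_j)$ as $(t_1,\dots,t_n)$.

Let $\cU^+$ and $\cU^-$ be the groups of upper and lower unitriangular matrices
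in $\GL_d(\F)$. Every $A\in\GL_d(\F)$ can be written as
\begin{equation}\label{E-leu}
  A=LmR,\qquad L\in\cU^-,\quad m\text{ monomial},\quad R\in\cU^+.
\end{equation}
The matrix $m$ is determined by $A$. If $m=I$, then so are $L$ and $R$.
A factorisation \eqref{E-leu} can be computed with $O(d^\theta)$ field
operations \cite[Theorem~2]{Mal}. We need two consequences.
The elimination used in the second is of a standard kind; compare \cite{Bun}.

\begin{Lem}\label{L-matrix}
Given $A\in\GL_d(\F)$, the following can be computed with $O(d^\theta)$ field
operations:
\begin{enumerate}
\item[(a)] the unique factorisation $A=RmR'$ with $R,R'\in\cU^+$, $m$ monomial,
and $mR'm^{-1}\in\cU^-$;
\item[(b)] the Pfaffian of $A$, if $A$ is alternating.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) Uniqueness is that of the Bruhat form in $\GL_d$.
Let $P$ be the antidiagonal permutation matrix.
Applying \eqref{E-leu} to $PA$ gives $A=R_1mR_2$ with $R_1,R_2\in\cU^+$.
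There are $R_3,R'\in\cU^+$ with $R_2=R_3R'$, $mR_3m^{-1}\in\cU^+$, and
$mR'm^{-1}\in\cU^-$. So $PmR_2m^{-1}P$ lies in $\cU^-\cU^+$, and applying
\eqref{E-leu} to this matrix yields $R_3$ and $R'$. Take $R=R_1mR_3m^{-1}$.

(b) Suppose we add a multiple of a column to a later column, and do the same to
the rows. The matrix stays alternating, and its Pfaffian and its double coset
$\cU^-A\,\cU^+$ are unchanged. Let $q$ be least with $A_{1q}\ne0$.
Use column $q$ to clear the rest of row $1$, then use row $1$ to clear the rest
of column $q$. Repeating this on the indices other than $1$ and $q$, we reach
an alternating monomial matrix, which must be the matrix $m$ of \eqref{E-leu}.
So we compute $m$ from \eqref{E-leu}, and $\Pf A=\Pf m$ is a signed product of
$d/2$ of its entries.
\end{proof}

\section{Dissection of words}\label{S-diss}
In this section we consider words with $O(d^2)$ terms, each of which acts on at
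most four consecutive coordinates out of $d$.
Working through such a word term by term takes $O(d^3)$ operations.
We cut it into rectangles instead. The method combines nested dissection
\cite{LRT} with a construction modelled on cuttings of line arrangements
\cite{Mat}.

Fix $p_1,\dots,p_M\in[1,d]$ with $M=O(d^2)$, and put
$J_k=[p_k,p_k+3]\cap[1,d]$.
A \emph{window} is a rectangle $Q=I\times[a,b]$, where $I\subseteq[1,M]$ and
$[a,b]\subseteq[1,d]$ are intervals.
We call $k\in I$ an \emph{inner term} of $Q$ if $p_k\in[a,b]$, and a
\emph{border term} if $p_k\in[a-3,b+3]\setminus[a,b]$.
We say that $Q$ has \emph{size at most} $s$ if $b-a+1\le s$ and $Q$ has at most
$s$ border terms and at most $s^2$ inner terms.
The \emph{full window} $[1,M]\times[1,d]$ has size $O(d)$.

\begin{Lem}\label{L-cut}
Let $r$ be a positive integer and let $s\ge2r$. A window of size at most $s$
can be partitioned into at most $217r^2$ windows of size at most $s/r$.
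\end{Lem}
\begin{proof}
Let $h=\lfloor s/(2r)\rfloor$, so that $h\ge s/(4r)$.
For $c\in[a,b]$, let $m(c)$ be the number of $k\in I$ with $p_k\in[c-2,c+3]$.
Then $\sum_cm(c)\le6(s^2+s)\le12s^2$.
Divide $[a,b]$ into at most $4r$ blocks of $h$ consecutive integers, followed
by a shorter remainder. In each block choose $c$ with $m(c)$ least, and cut
$[a,b]$ between $c$ and $c+1$. The chosen values $m(c)$ have sum at most
$12s^2/h\le48rs$.

This gives at most $4r+1$ windows $I\times[a',b']$, each with
$b'-a'+1\le2h\le s/r$. Their numbers of border terms add up to at most
$48rs+s\le49rs$, and their numbers of inner terms add up to at most $s^2$.
In each of these windows, run through $I$ and close the current piece as soon
as it has $h$ border terms or $h^2$ inner terms.
Each piece has size at most $s/r$, and the number of pieces is at most
$$
  (4r+1)+49rs/h+s^2/h^2\le5r^2+196r^2+16r^2.\qedhere
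$$
\end{proof}

Since $\theta>2$, we can fix $r$ with $217r^{2-\theta}\le1/2$.
Apply the lemma recursively to the full window, stopping when $s<2r$ and
discarding windows without inner terms. The result is a tree of windows, which
depends only on $p_1,\dots,p_M$. Suppose an algorithm spends $O(s^\theta)$
operations at each window, where $s$ is the bound on the size at that level.
The resulting bound on the cost of a level is at least halved from each level
to the next. Hence the total cost is $O(d^\theta)$.
Our first algorithm works from the leaves to the root.

\begin{Prop}\label{P-eval}
Let $g_1,\dots,g_M$ be $d\times d$ matrices over $\E$ such that $g_k$ agrees
with the identity outside $J_k\times J_k$. Then $g_1\cdots g_M$ can be computed
with $O(d^\theta)$ algebra operations.
\end{Prop}
\begin{proof}
Draw a line for each $p\in[1,d]$, and cut it into \emph{segments} at the terms
$k$ with $p\in J_k$. When a row vector is multiplied by $g_1,\dots,g_M$ in
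turn, each segment carries one value of the coordinate $p$.
The matrix $g_k$ expresses the values on the segments starting at $k$ linearly
in the values on the segments ending at $k$.

An \emph{input} of a window $Q$ is a segment that ends at an inner term but
does not start at one. An \emph{output} is a segment that starts at an inner
term but does not end at one. Every input lies on a line $p\in[a,b+3]$.
Either it starts before $I$, which happens at most once on each line, or it
starts at a border term. So a window of size at most $s$ has at most $5s+3$
inputs, and similarly at most $5s+3$ outputs.
If we assign arbitrary values to the inputs, the inner terms determine the
values on the outputs. Call the matrix of this linear map the \emph{transfer
matrix} of $Q$. At a leaf it can be computed with $O(1)$ operations.

Suppose we know the transfer matrices of the children of $Q$.
Let $X$ be the set of all their inputs and outputs, so that $|X|=O(s)$.
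A segment is an input of at most one child and an output of at most one child.
So the transfer matrices of the children fit together into an $X\times X$
matrix $K$, with rows for inputs, columns for outputs, and zeros elsewhere.
If $K_{ef}\ne0$, then $f$ starts later than $e$. Hence $K$ is strictly
triangular for a suitable ordering of $X$.
Each element of $X$ is either an input of $Q$ or an output of a child, but not
both. So the vector $z$ of values on $X$ satisfies $z=z_0+zK$, where $z_0$ is
the vector of values on the inputs of $Q$, extended by zeros.
The transfer matrix of $Q$ is therefore a submatrix of $(1-K)^{-1}$, and it can
be computed with $O(s^\theta)$ operations.

The transfer matrix of the full window is $g_1\cdots g_M$, apart from an
identity block for the lines that meet no term.
\end{proof}

Our second algorithm works from the root to the leaves.
Let $A$ be upper unitriangular of degree $d$, and let $S\subseteq[1,d]$ have
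complement $\bar S$. The \emph{Schur complement}
$$
  A/S=A_{\bar S\bar S}-A_{\bar SS}A_{SS}^{-1}A_{S\bar S}
$$
is again unitriangular, because its inverse is $(A^{-1})_{\bar S\bar S}$.
We have $(A/S)/S'=A/(S\cup S')$ for $S'\subseteq\bar S$.
Also, forming $A/S$ commutes with passing to a principal submatrix whose index
set contains $S$. These rules allow one Schur complement to serve many minors,
as in \cite{GT}.

\begin{Prop}\label{P-schur}
For $k=1,\dots,M$, let $\sigma_k$ be a permutation of $[1,d]$ that fixes every
point outside $J_k$. Put
$$
  \pi_k=\sigma_1\circ\dots\circ\sigma_k,\qquad
  S_k=\pi_{k-1}[1,p_k-1],\qquad L_k=\pi_{k-1}J_k.
$$
Given an upper unitriangular matrix $A$ of degree $d$ over $\E$, the $M$
matrices $(A/S_k)_{L_kL_k}$ can all be computed with $O(d^\theta)$ algebra
operations.
\end{Prop}
\begin{proof}
For a window $Q=I\times[a,b]$ of size at most $s$, define
$$
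  S_Q=\bigcap_kS_k,\qquad L_Q=\Big(\bigcup_k(S_k\cup L_k)\Big)\setminus S_Q,
  \qquad A_Q=(A/S_Q)_{L_QL_Q},
$$
where $k$ runs over the inner terms. Put $b^+=\min(b+3,d)$.
Each inner term satisfies
$$
  \pi_{k-1}[1,a-1]\subseteq S_k\subseteq S_k\cup L_k\subseteq\pi_{k-1}[1,b^+].
$$
Now $\pi_k[1,c]=\pi_{k-1}[1,c]$ unless $J_k$ contains both $c$ and $c+1$, in
which case at most two elements are replaced.
For $k\in I$ and $c\in\{a-1,b^+\}$, this can happen only if $k$ is a border
term. So $|S_Q|\ge a-1-2s$ and $|S_Q\cup L_Q|\le b+3+2s$, which gives
$|L_Q|\le5s+3$.

For the full window we compute $A_Q$ directly.
If $Q'$ is a child of $Q$, then $S_Q\subseteq S_{Q'}$ and
$S_{Q'}\cup L_{Q'}\subseteq S_Q\cup L_Q$. So $A_{Q'}$ is a principal submatrix
of $A_Q/(S_{Q'}\setminus S_Q)$, and it can be computed from $A_Q$ with
$O(s^\theta)$ operations. At a leaf $Q$, we obtain $(A/S_k)_{L_kL_k}$ for each
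inner term $k$ in the same way, with $O(1)$ operations.
\end{proof}

\section{Standard representations of the classical groups}\label{S-class}
In this section $G$ is simple and simply connected of classical type.
For each type, we describe a representation $\rho$ of degree $d\le2\ell+2$ with
a basis of weight vectors. The following properties can be read off from the
descriptions.
\begin{enumerate}
\item[(R1)] The groups $\rho(U)$ and $\rho(U^-)$ are upper and lower
unitriangular, and each $\rho(n_i)$ is a signed permutation matrix.
\item[(R2)] For each $i$, the matrices $\rho(x_{\pm\al_i}(a))$ agree with the
identity outside one or two disjoint diagonal blocks, each on at most four
consecutive indices.
\item[(R3)] Let $p$ be the first index of the first such block.
There is an index $q$ in this block such that $\rho(x_{\al_i}(a))_{pq}=a$, and
the $p$th weight minus the $q$th weight is $\al_i$.
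\end{enumerate}
In every case $\rho(x_{-\al_i}(a))$ is the transpose of $\rho(x_{\al_i}(a))$.

\subsection{Cartan types $\mathrm A_\ell$ and $\mathrm C_\ell$: Linear and
symplectic}
For $G=\SL_{\ell+1}$, take $d=\ell+1$ and $\rho(x_{\al_i}(a))=I+aE_{i,i+1}$.
For $G=\Sp_{2\ell}$, take $d=2\ell$ and the antidiagonal form with alternating
signs. Then $\rho(x_{\al_\ell}(a))=I+aE_{\ell,\ell+1}$ and
$$
  \rho(x_{\al_i}(a))=I+a(E_{i,i+1}+E_{d-i,d-i+1})\qquad(i<\ell).
$$

\subsection{Cartan type $\mathrm D_\ell$: Even-degree spin}
Let $d=2\ell$ and let $V$ have basis $e_1,\dots,e_\ell,f_\ell,\dots,f_1$.
The group $G=\Spin_{2\ell}$ lies in the Clifford algebra generated by $V$.
In this algebra the basis vectors have square zero and anticommute, except that
$e_if_i+f_ie_i=1$. The positive root elements are $1+ae_if_j$ and $1+ae_ie_j$
for $i<j$. We take
\begin{align*}
  x_{\al_i}(a)&=1+ae_if_{i+1},& x_{-\al_i}(a)&=1+ae_{i+1}f_i\qquad(i<\ell),\\
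  x_{\al_\ell}(a)&=1+ae_{\ell-1}e_\ell,&
  x_{-\al_\ell}(a)&=1+af_\ell f_{\ell-1}.
\end{align*}
Let $\rho$ be the action on $V$ by conjugation. Then
\begin{align*}
  \rho(x_{\al_i}(a))&=I+a(E_{i,i+1}-E_{d-i,d-i+1})\qquad(i<\ell),\\
  \rho(x_{\al_\ell}(a))&=I+a(E_{\ell-1,\ell+1}-E_{\ell,\ell+2}).
\end{align*}

\subsection{Cartan type $\mathrm B_\ell$: Odd-degree spin}
We use the standard embedding of $G=\Spin_{2\ell+1}$ in $\Spin_{2\ell+2}$,
which exists in every characteristic. It preserves $x_{\pm\al_i}(a)$ for
$i<\ell$, and it sends $x_{\pm\al_\ell}(a)$ to the commuting product
$x_{\pm\al_\ell}(a)x_{\pm\al_{\ell+1}}(a)$.
Let $d=2\ell+2$, and let $\rho$ be the restriction of the representation just
described.

\subsection{Collected words and matrices}
We can now convert in both directions. The idea of recovering factorisation
parameters from minors attached to a wiring diagram comes from \cite{BFZ};
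minors of the kind used here also appear in \cite{KP}.

\begin{Prop}\label{P-convert}
Let $u\in U(\E)$. For any additive ordering, the matrix $\rho(u)$ can be
computed from the collected word for $u$, and the collected word from
$\rho(u)$, with $O(\ell^\theta)$ algebra operations.
\end{Prop}
\begin{proof}
In the notation of \eqref{E-papi}, put $w_k=s_{i_1}\cdots s_{i_k}$.
After fixed changes of sign in the coordinates, we can assume that
$x_{\be_k}(a)=\dot w_{k-1}x_{\al_{i_k}}(a)\dot w_{k-1}^{-1}$.
For $u=\prod_kx_{\be_k}(a_k)$, we then get
$$
  u\dot w_N=\prod_{k=1}^Nx_{\al_{i_k}}(a_k)\,n_{i_k}.
$$
Apply $\rho$ and split each factor into its blocks by (R2), with the first
block first. This gives a word with at most $2N$ terms, of the kind considered
in Section~\ref{S-diss}. Proposition~\ref{P-eval} computes its value, and
$\rho(u)$ is obtained by a signed permutation of the columns.

Conversely, suppose we are given $A=\rho(u)$. Fix $k$ and write $w=w_{k-1}$.
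The root $w^{-1}\be_j$ is negative for $j<k$, equal to $\al_{i_k}$ for $j=k$,
and positive for $j>k$. Hence
$$
  \dot w^{-1}u\dot w=v^-v^+,\qquad v^-\in U^-(\E),
$$
where $v^+$ is the product of $x_{\al_{i_k}}(a_k)$ with terms for other
positive roots. Take $p$ and $q$ as in (R3) for $i=i_k$.
A simple root is not a sum of two or more positive roots, so comparing weights
gives $\rho(v^+)_{pq}=a_k$.
By (R1), this is also the $(p,q)$ entry of $\rho(v^-v^+)/[1,p-1]$.
Let $\pi$ be the permutation underlying $\rho(\dot w)$. It follows that
$$
  a_k=\pm\big(A/\pi[1,p-1]\big)_{\pi(p),\pi(q)},
$$
where the sign is the product of the nonzero entries in columns $p$ and $q$ of
$\rho(\dot w)$. Proposition~\ref{P-schur} computes all of these entries, when
it is applied to the permutations underlying the blocks of
$\rho(n_{i_1}),\dots,\rho(n_{i_N})$.
\end{proof}

\section{Analysis of the group operations}\label{S-analysis}
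We return to an arbitrary split reductive group $G$.
Let $\tilde G$ be the simply connected cover of its derived group.
This is a direct product of simple groups, whose ranks $\ell_i$ satisfy
$\sum_i\ell_i^\theta\le\ell^\theta$.
The map $\tilde G\to G$ is an isomorphism on $U$, and it preserves root maps,
coroots, and the elements $\dot w$.
We start with the unipotent group, for which \cite{CHM} gives $O(\ell^3)$.

\begin{Thm}\label{T-U}
For any additive ordering, collected words in $U(\E)$ can be multiplied and
inverted with $O(\ell^\theta)$ algebra operations.
\end{Thm}
\begin{proof}
We work in each simple factor of $\tilde G$ separately.
In a classical factor, we use Proposition~\ref{P-convert} to pass to
unitriangular matrices and back.
There are only finitely many exceptional types and orderings, and for each of
them the operations are given by fixed polynomials over $\Z$.
\end{proof}

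From now on we work over $\F$. Two further steps are needed for $G$ itself.

\subsection{Toral elements}
The cost of evaluating a root on $T$ depends on the basis of $Y$, since the
exponents can be arbitrarily large. We need a basis in which both the roots and
the coroots have small coordinates. We find one with the lattice reduction of
Seysen \cite{Sey}, whose short argument we repeat.

\begin{Prop}\label{P-torus}
There is a basis of $Y$ for which each of the following can be computed with
$O(n+\ell^\theta)$ field operations:
\begin{enumerate}
\item[(a)] $\prod_j\al_j^\vee(c_j)$, given $c_1,\dots,c_\ell\in\F^\times$;
\item[(b)] $tut^{-1}$, given $t\in T(\F)$ and $u\in U(\F)$;
\item[(c)] $\dot wt\dot w^{-1}$, given $t\in T(\F)$ and $w\in W$.
\end{enumerate}
If $G=\tilde G$, the simple coroots form such a basis.
\end{Prop}
\begin{proof}
Let $Y'=Y\cap\Q\Phi^\vee$. Choose a basis $y_1,\dots,y_\ell$ of $Y'$ such that
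$y_j=\sum_iP_{ij}\al_i^\vee$ with $P$ upper triangular.
Then $P^{-1}$ is integral, so each $P_{jj}$ is the reciprocal of an integer.
The numbers $\langle\al_i,y_j\rangle$ are integers, so the denominator of
$P_{jj}$ divides the Cartan determinant of one simple component.
It is therefore at most $\ell+1$.

We now reduce $P$ by multiplying on the right with integral unitriangular
matrices. Split $P$ into blocks of nearly equal size, and reduce the diagonal
blocks $P_1$ and $P_2$ recursively. Write the remaining block as $P_1D$.
A further multiplication adds any integral matrix to $D$, so we can assume that
the entries of $D$ have absolute value at most $1/2$. Then
$$
  P=\begin{pmatrix}P_1&P_1D\\0&P_2\end{pmatrix},\qquad
  P^{-1}=\begin{pmatrix}P_1^{-1}&-DP_2^{-1}\\0&P_2^{-1}\end{pmatrix}.
$$
Each level of the recursion increases the largest entry by a factor of at most
$\ell$. So the entries of $P$ and $P^{-1}$ are bounded by
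$(\ell+1)\ell^{\lceil\log_2\ell\rceil}$.

Next we extend this basis to $Y$. Let $Y_0\subseteq Y$ be the annihilator of
$\Phi$. Since $Y/Y_0$ embeds in $\Z^\ell$, the finite group $Y/(Y'+Y_0)$ is
generated by $\ell$ elements. By the theory of elementary divisors, the free
group $Y/Y'$ has a basis in which all but at most $\ell$ elements lift to
$Y_0$. Use these lifts. Lift the other elements so that their projections to
$\Q\Phi^\vee$ along $\Q Y_0$ have coordinates in the real interval $[0,1)$ with
respect to the simple coroots.

In the resulting basis and its dual, each simple coroot and each simple root
has at most $2\ell$ nonzero coordinates, each with $O(\log^2(2\ell))$ bits.
By repeated squaring, we can compute (a) and all the values $\al_i(t)$ with
$O(\ell^2\log^2(2\ell))=O(\ell^\theta)$ operations.
The same bound clearly holds for the basis of simple coroots when $G=\tilde G$.

For (b), compute $\be(t)$ for all $\be\in\Phi^+$ by induction on the height,
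and multiply the $k$th coordinate of $u$ by $\be_k(t)$.
For (c), apply the letters of a reduced expression for $w$ one at a time,
keeping the current element in the form $t'=t\prod_j\al_j^\vee(c_j)$.
The reflection $s_i$ divides $c_i$ by
$$
  \al_i(t')=\al_i(t)\prod_jc_j^{\langle\al_i,\al_j^\vee\rangle},
$$
which takes $O(1)$ operations. After at most $N$ such steps we apply (a) and
multiply by $t$.
\end{proof}

\subsection{Spin coefficients}
For spin groups, $\rho$ has a kernel, and it determines the last coordinate of
a toral element only through its square. We recover this coordinate from a
single entry of the spin representation.
It is classical that such entries are Pfaffians \cite{Che}.
Pfaffians are used in a similar way to keep track of phases in simulations of
free fermions; see, for example, \cite{BG}.

Let $G$ be $\Spin_{2\ell}$ or $\Spin_{2\ell+1}$, and put $\lambda=d/2$.
The Clifford algebra acts on the exterior algebra $\Lambda$ generated by
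$e_1,\dots,e_\lambda$, with $e_i$ acting by multiplication and $f_i$ by
contraction. For $I\subseteq[1,\lambda]$, let $e_I$ be the ascending product of
the $e_i$ with $i\in I$. These are weight vectors and they form a basis of
$\Lambda$. Each $n_i$ permutes the vectors $\pm e_I$, and $U$ acts
unitriangularly. The vector $e_*=e_1\cdots e_\lambda$ is fixed by $U$, and
$\prod_j\al_j^\vee(c_j)$ multiplies it by $c_\ell$.

\begin{Lem}\label{L-spin}
Let $x\in U(\F)$, and let
$\left(\begin{smallmatrix}A&C\\0&A^{-\top}\end{smallmatrix}\right)$ be the
matrix of $\rho(x)$ with respect to
$e_1,\dots,e_\lambda,f_1,\dots,f_\lambda$. Then $Z=CA^\top$ is alternating, and
the coefficient of $e_I$ in $xe_J$ is
$$
  (-1)^{k(k-1)/2}\Pf\begin{pmatrix}Z_{II}&A_{IJ}\\-(A_{IJ})^\top&0\end{pmatrix},
  \qquad k=|J|.
$$
\end{Lem}
\begin{proof}
In $\Spin_{2\lambda}$ we can write $x=zv$, where
$z=\prod_{i<j}(1+Z'_{ij}e_ie_j)$ for an alternating matrix $Z'$, and $v$ is a
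product of terms $1+ae_if_j$ with $i<j$.
Then $\rho(z)=\left(\begin{smallmatrix}1&Z'\\0&1\end{smallmatrix}\right)$ and
$\rho(v)=\diag(A,A^{-\top})$, so $Z'=Z$.
The element $1+ae_if_j$ acts on $\Lambda$ as the algebra automorphism
$e_j\mapsto e_j+ae_i$. So, if $J=\{j_1<\dots<j_k\}$ and
$b_r=\sum_iA_{ij_r}e_i$, then $xe_J=zb_1\cdots b_k$.

For an alternating matrix $\Omega$ and exterior generators $\xi_p$, the
coefficient of $\xi_K$ in $\prod_{p<q}(1+\Omega_{pq}\xi_p\xi_q)$ is
$\Pf\Omega_{KK}$. Adjoin exterior generators $\eta_1,\dots,\eta_k$ to
$\Lambda$. The Pfaffian in the statement is then the coefficient of
$e_I\eta_1\cdots\eta_k$ in $z\prod_r(1+b_r\eta_r)$. The result follows because
$$
  b_1\eta_1\cdots b_k\eta_k=(-1)^{k(k-1)/2}b_1\cdots b_k\,\eta_1\cdots\eta_k.
  \qedhere
$$
\end{proof}

\subsection{Products and inverses}
The next result contains the main step of multiplication. It uses the
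well-known fact that the Bruhat form in a classical group is inherited from
$\GL_d$.

\begin{Prop}\label{P-middle}
Given $w_1,w_2\in W$ and $x,y\in U(\F)$, the Bruhat form of
$g=\dot w_1x\dot w_2y$ can be computed with $O(n+\ell^\theta)$ field
operations.
\end{Prop}
\begin{proof}
We can compute in each simple factor of $\tilde G$, and then map the toral part
to $T$ by Proposition~\ref{P-torus}(a).
An exceptional factor needs $O(1)$ operations by \cite[Theorem~1.1]{CHM}, since
its rank is bounded and a change of ordering is given by fixed polynomials.
So assume that $G$ is one of the groups of Section~\ref{S-class}.

Write $g=v\dot whv'$ with $v\in U(\F)$, $h=\prod_j\al_j^\vee(c_j)$, and
$v'\in U_w(\F)$. By Proposition~\ref{P-torus}(c), it suffices to find these
four factors. Compute $\rho(g)$ using Proposition~\ref{P-convert}.
By (R1), the factorisation of Lemma~\ref{L-matrix}(a) must be
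$$
  \rho(g)=\rho(v)\,m\,\rho(v'),\qquad m=\rho(\dot wh).
$$
Proposition~\ref{P-convert} now gives $v$ and $v'$.
The permutation underlying $m$ gives the action of $w$ on the weights of
$\rho$, and so determines $w$. Hence we know
$\rho(h)=\rho(\dot w)^{-1}m=\diag(z_1,\dots,z_d)$.

The coordinate $c_j$ is the value of the $j$th fundamental weight at $h$.
So $c_j=z_1\cdots z_j$ for all $j$ in types A and C, for $j\le\ell-1$ in
type B, and for $j\le\ell-2$ in type D.
In type D we also have $c_{\ell-1}c_\ell=z_1\cdots z_{\ell-1}$.

It remains to find $c_\ell$ in types B and D.
Applying reduced expressions one letter at a time, we find subsets $I,J,K$ and
signs $\delta,\delta_1,\delta_2$ with
$$
  \dot we_*=\delta e_K,\qquad \dot w_1e_I=\delta_1e_K,\qquad
  \dot w_2e_*=\delta_2e_J.
$$
The two expressions for $g$ give
$\delta_2\dot w_1xe_J=ge_*=\delta c_\ell\,ve_K$.
Comparing coefficients of $e_K$, we see that $c_\ell$ is
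$\delta\delta_1\delta_2$ times the coefficient of $e_I$ in $xe_J$.
By Lemma~\ref{L-spin}, this is a known sign times the Pfaffian of a known
matrix of degree at most $d$. That matrix is invertible because $c_\ell\ne0$,
so Lemma~\ref{L-matrix}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
Use the basis of Proposition~\ref{P-torus}.
The Bruhat form is unique and has at most $n+2N$ field entries, which gives the
bound for equality.

Let $g_i=u_it_i\dot w_iu_i'$ for $i=1,2$. Compute
$x=t_2^{-1}u_1'u_2t_2$ and $t=t_1\dot w_1t_2\dot w_1^{-1}$, so that
$g_1g_2=u_1t\,\dot w_1x\dot w_2u_2'$.
Let $vh\dot wv'$ be the Bruhat form of $\dot w_1x\dot w_2u_2'$. Then
$$
  g_1g_2=(u_1\cdot tvt^{-1})\,(th)\,\dot w\,v'
$$
is in Bruhat form. Each step takes $O(n+\ell^\theta)$ operations, by
Theorem~\ref{T-U} and Propositions~\ref{P-torus} and~\ref{P-middle}.

To invert $g=ut\dot wu'$, put $z=w^{-1}$ and compute $h=\dot z\dot w\in T(\F)$
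by one multiplication. Then
$g^{-1}=(u'^{-1}h^{-1}\dot z)\cdot t^{-1}\cdot u^{-1}$.
Theorem~\ref{T-U} gives the three factors in Bruhat form, and two more
multiplications complete the computation.
\end{proof}

\section{Lower bounds and other normal forms}\label{S-lower}
An algorithm with a bounded number of field operations is modelled by a finite
\emph{computation tree} \cite[Chapter~4]{BCS}.
Each internal node performs an arithmetic operation or branches on an equality
test. The operands and the outputs are inputs, earlier results, or constants
from $\F$. A finite amount of discrete data, such as a Weyl group element, can
be included in $\nu$ as entries $0$ and $1$.

We first show that any such tree contains a program for the multiplication of
an algebraic group. We then extract the Lie bracket from this program.
We need two published theorems, in which $\K$ is an algebraically closed field.
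\begin{itemize}
\item Weil \cite{Weil}: Let $V$ be an irreducible variety over $\K$, and let
$\mu:V\times V\dashrightarrow V$ be an associative rational map.
Suppose that $(x,y)\mapsto(x,\mu(x,y))$ and $(x,y)\mapsto(\mu(x,y),y)$ are
birational. Then there is a birational map from $V$ to a connected algebraic
group that carries $\mu$ to the group multiplication.
\item Borel and Tits \cite[Th\'eor\`eme~(A)]{BT}, in a special case:
Let $\F$ be infinite, and let $H'$ be a simple adjoint group over $\K$.
If some abstract homomorphism $\SL_k(\F)\to H'(\K)$ has Zariski dense image,
then there is an isogeny $\SL_k\to H'$ over $\K$.
\end{itemize}
Weil's theorem is used in a similar way by van den Dries and Hrushovski to show
that constructible groups are algebraic; see \cite{vdD}.
In our case the image of $\nu$ need not be constructible.

Take $\F$, $G$, $k$, and $\nu$ as in Theorem~\ref{T-lower}, and fix a tree for
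multiplication. We can assume that $k\ge3$. Let $\K$ be the algebraic closure
of $\F$. An irreducible root system of rank $k$ has a closed subsystem of type
$\mathrm A_{k-1}$. So there is a homomorphism $\SL_k(\F)\to G(\F)$ with central
kernel. Let $\Gamma$ be its image. Since $\SL_k(\F)$ is perfect and
$\mathrm{PSL}_k(\F)$ is infinite and simple, $\Gamma$ is infinite and perfect,
and has no proper subgroup of finite index.
We use $\nu$ to regard $\Gamma$ as a subset of $\K^m$.

\subsection{The generic path}
Let $Z\subseteq\K^m\times\K^m$ be an irreducible closed set in which
$Z\cap\Gamma^2$ is dense. Then there is a nonempty open subset of $Z$ whose
points all follow the same path through the tree, without dividing by zero.
To see this, descend the tree, shrinking the open set as necessary.
At each stage, the results so far are regular functions on the current open
set. A test either gives equality identically, or gives inequality on a smaller
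nonempty open set. A divisor cannot vanish identically, since the open set
contains valid inputs, so we can remove its zeros.
We call this path the \emph{generic path} of $Z$. It computes a morphism on the
open set, which agrees with the multiplication of $\Gamma$ at points of
$\Gamma^2$.

\begin{Prop}\label{P-chunk}
Let $V$ be an irreducible component of largest dimension of the closure of
$\Gamma$. There are a connected algebraic group $H$ over $\K$, birational to
$V$, and a homomorphism $\psi:\Gamma\to H(\K)$ with dense image, such that the
generic path of $V\times V$ computes the multiplication of $H$.
\end{Prop}
\begin{proof}
The set $\Gamma\cap V$ is dense in $V$. For $g\in\Gamma$, the generic path of
$\{g\}\times V$ gives a rational map $\lambda_g$ on $V$, with $\lambda_g(h)=gh$
for all $h\in\Gamma$ in a nonempty open subset of $V$.
Let $V'$ be the closure of its image. Then $V'$ is irreducible and
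$\Gamma\cap V'$ is dense in it. The generic path of $\{g^{-1}\}\times V'$ gives
a rational left inverse of $\lambda_g$. So $\lambda_g$ is birational onto $V'$,
and $V'$ is also a component of largest dimension.
The same construction applies to every such component, and
$\lambda_g\lambda_h=\lambda_{gh}$ because both sides agree on a dense set.
Hence $\Gamma$ acts on the finite set of these components.
The action must be trivial, so $V'=V$.
In the same way, right multiplication by $g$ induces a birational map of $V$.

Let $\mu$ be the morphism computed by the generic path of $V\times V$, defined
on the open set $\Omega$. For $g\in\Gamma$ in the first projection of $\Omega$,
we have $\mu(g,\cdot)=\lambda_g$. These elements $g$ are dense in $V$.
So $\mu$ takes values in $V$, and the map
$$
  \varphi:\Omega\to V\times V,\qquad(x,y)\mapsto(x,\mu(x,y))
$$
is dominant. Hence $\varphi$ is finite and flat, of some degree $e$, over a
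nonempty open set $\Omega'\subseteq V\times V$.
Choose $g\in\Gamma$ in the first projection of $\Omega'$.
Since $\varphi$ preserves the first coordinate, its base change to
$\Omega'\cap(\{g\}\times V)$ is the restriction of $\lambda_g$ to an open
subset of $V$. This has degree one, so $e=1$ and $\varphi$ is birational.
By symmetry, $(x,y)\mapsto(\mu(x,y),y)$ is birational.
The associative law for $\mu$ holds on a dense subset of $V^3$, so it holds
identically. Weil's theorem now gives $H$.

Regard $\lambda_g$ as a birational map of $H$.
The identity $\lambda_g(xy)=\lambda_g(x)y$ holds on a dense set of pairs, so
$\lambda_g(x)x^{-1}$ is a constant $\psi(g)\in H(\K)$.
The map $\psi$ is a homomorphism since $\lambda_g\lambda_h=\lambda_{gh}$.
For all $g\in\Gamma$ in a nonempty open subset of $V$, the equation
$\mu(g,\cdot)=\lambda_g$ shows that $\psi(g)$ is the point of $H$ corresponding
to $g$. So the image of $\psi$ is dense.
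\end{proof}

\subsection{The Lie bracket}
The \emph{rank} of a bilinear map is the least number of products $l(X)l'(Y)$
of linear forms whose span contains all of its coordinates.
It does not increase when the arguments or the value are composed with linear
maps. Multiplication of $j\times j$ matrices over $\K$ has rank at least
$j^\omega$ \cite[Chapter~15]{BCS}.
The next proof adapts Strassen's method of eliminating divisions by truncating
power series \cite{Str}.

\begin{Prop}\label{P-bracket}
If the generic path of $V\times V$ has $L$ multiplications and divisions, then
the bracket of $\Lie(H)$ has rank at most $4L$.
\end{Prop}
\begin{proof}
Identify a nonempty open set $V^\circ\subseteq V$ with an open subset of $H$.
Choose $(a,b)\in\Omega$ with $a,b,ab\in V^\circ$.
Let $R=\K[s,t]/(s^2,t^2)$. For $X\in\Lie(H)$ and $\epsilon\in\{s,t,st\}$, write
$e^{\epsilon X}$ for the corresponding element of $H(R)$. The bracket satisfies
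$$
  e^{sX}e^{tY}=e^{tY}e^{sX}e^{st[X,Y]}.
$$
Run the arithmetic operations of the generic path over $R$ twice, on the
coordinates of
$$
  (ae^{sX},\,e^{tY}b)\qquad\text{and}\qquad(ae^{tY},\,e^{sX}b).
$$
Both are $R$-points of $\Omega$ lying over $(a,b)$. So every divisor is a unit,
and the outputs are the coordinates of $ae^{sX}e^{tY}b$ and $ae^{tY}e^{sX}b$.
Their difference is $st\,D[X,Y]$, where $D:\Lie(H)\to\K^m$ is the differential
of $z\mapsto azb$ at the identity. The linear map $D$ is injective.

By induction, every value $f$ in either run has the form
$$
  f=c_f+s\,l_f(X)+t\,l_f'(Y)+st\,B_f(X,Y),
$$
with $c_f$ constant, $l_f$ and $l'_f$ linear, and $B_f$ bilinear.
For inputs and constants, $B_f=0$. Addition and subtraction do not enlarge the
span of the forms $B_f$. If $f=gh$, then
$$
  B_f=c_gB_h+c_hB_g+l_g(X)l_h'(Y)+l_h(X)l_g'(Y).
$$
For a division $h=f/g$, the same equation can be solved for $B_h$ because
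$c_g\ne0$. So each multiplication or division introduces at most two new
products of linear forms. The coordinates of $D[X,Y]$ therefore lie in the span
of $4L$ such products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-lower}]
The group $H$ has positive dimension because $\Gamma$ is infinite.
Its derived group is closed and contains the dense subgroup $\psi(\Gamma)$, so
$H$ is perfect. By Chevalley's structure theorem, $H$ is an extension of an
abelian variety by a linear group, so it is linear.
The quotient $\bar H$ of $H$ by its radical is semisimple and nontrivial.
Applying the theorem of Borel and Tits to a simple adjoint quotient, we see
that $\bar H$ has a component of type $\mathrm A_{k-1}$.
Hence there is a homomorphism $\mathfrak{sl}_k\to\Lie(\bar H)$ that is
injective on the sum of the root spaces.

Put $j=\lfloor k/3\rfloor$, and divide the first $3j$ indices into three blocks
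of size $j$. If $X,Y\in\mathfrak{sl}_k$ are supported on the blocks $(1,2)$ and
$(2,3)$, then $[X,Y]$ is their matrix product, in the block $(1,3)$.
So the bracket of $\Lie(\bar H)$ has rank at least $j^\omega$.
The radical is smooth, so $\Lie(H)\to\Lie(\bar H)$ is surjective, and the same
bound holds for $\Lie(H)$.
Proposition~\ref{P-bracket} gives $L\ge j^\omega/4$.
Finally, $\Omega$ meets $\Gamma^2$, so some valid input follows the generic
path.
\end{proof}

Over a finite field, a tree can identify its input by tests alone, so
Theorem~\ref{T-lower} does not hold as stated.
The bound does hold for large finite fields if tests are counted:

\begin{Cor}
Fix a prime $p$, an integer $m$, and a root datum with a simple component of
rank $k$. Let $G$ be the corresponding split group, and let $\omega$ be the
exponent in characteristic $p$. For every sufficiently large power $q$ of $p$
and every injective map $\nu:G(\F_q)\to\F_q^m$, computing $\nu(gh)$ from
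$\nu(g)$ and $\nu(h)$ takes at least $\frac14\lfloor k/3\rfloor^\omega$ field
operations in the worst case.
\end{Cor}
\begin{proof}
Suppose that there are trees of smaller depth for infinitely many $q$.
Apart from the values of the constants, there are only finitely many trees of
that depth. So one of them occurs for infinitely many $q$.
Take a nonprincipal ultraproduct of the corresponding fields, maps $\nu$, and
constants. By \L o\'s's theorem, we get an infinite field $\F$ of
characteristic $p$, an injective map $G(\F)\to\F^m$, and a tree of the same
depth for multiplication. This contradicts Theorem~\ref{T-lower}.
\end{proof}

\end{document}
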